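\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gl.dim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Monoids of term maps]{Schur--Weyl duality, highest weights and global dimension for monoids of term maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{monoid representation theory, Taylor term, quasi-hereditary algebra, Ringel dual, global dimension}

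\begin{document}

\begin{abstract}
The term maps $D^n\to D^n$ of a finite algebraic structure $D$ form a monoid. Full transformation monoids, matrix monoids over finite rings, monoids of binary relations and monoids of word maps of finite groups all arise in this way. We attach Schur algebras to these monoids and prove that they satisfy Schur--Weyl duality if and only if the variety of $D$ has a Taylor term. The same condition characterizes when the complex representations of the monoids, taken for all $n$ together, form a highest weight category. In that case the permutation modules of the finite algebras in the variety are tilting modules, and the Ringel dual is the linearized category of finite algebras. For large $n$, the global dimension of each Schur algebra is bounded by the lengths of chains of congruences and subalgebras.

The proof rests on a linear Chinese remainder theorem. This also shows that an $N$-element algebra with a Taylor term has at most $N-1$ meet irreducible congruences.
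\end{abstract}

\maketitle

\section{Introduction}

The polynomial representations of the monoid of complex matrices are organized by Schur algebras. These are the images of the monoid algebra on tensor spaces. They are centralizers of symmetric groups, and they are quasi-hereditary in every characteristic~\cite{Donkin}.

Part of this picture is known for finite regular monoids, whose complex algebras were shown to be quasi-hereditary by Putcha~\cite{Putcha2}. For the full transformation monoid $\mathfrak T_N$, Putcha computed the characters~\cite{Putcha1}, Steinberg proved that the global dimension is $N-1$, and Mazorchuk and Steinberg found the tilting modules and the Ringel dual~\cite{Steinberg}. The monoids $\mathfrak T_N$ have also been treated simultaneously, by means of functors on finite sets~\cite{WG,Powell,Li}. Without regularity the theory breaks down at once: the algebra of the multiplicative monoid of $\mathbb Z/4$ is commutative and not semisimple, and so has infinite global dimension.

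Many natural monoids, regular or not, come from one construction. For a finite algebraic structure $D$, let $\mathfrak M_n$ be the monoid of maps $D^n\to D^n$ whose coordinates are term operations. The two-element Boolean algebra gives $\mathfrak T_{2^n}$. A finite ring $R$, viewed as a module, gives $M_n(R)$. The two-element semilattice with identity gives the monoid of binary relations, and the two-element bounded lattice gives the monotone self-maps of the cube.

Such families have mostly been studied one at a time. Kuhn~\cite{Kuhn} proved that the complex representations of the family $M_n(\mathbb F_q)$ form a semisimple category; for other rings see~\cite{DTV,Gaujal}. For binary relations, Bouc and Th\'evenaz proved that finitely generated representations have finite length and embedded the linearized category of finite lattices among them~\cite{BT1,BT2}. Not every family behaves well. Contravariant functors on finite sets, which correspond to a structure with no operations, are locally noetherian but need not be artinian~\cite{SS}.

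This paper finds the exact range of validity of the classical picture. Let $\V$ be a locally finite variety, such as the one generated by $D$. Let $\Omega$ be a finite set of finite members of $\V$, closed under subalgebras and quotients. We define the Schur algebra $S_\Omega(n)$ to be the image of $\C\mathfrak M_n$ acting on $\bigoplus_{A\in\Omega}\C[A^n]$. The main result, Theorem~\ref{t:main}, is that three conditions are equivalent:
\begin{itemize}
\item $\V$ has a Taylor term;
\item every $S_\Omega(n)$ is the full centralizer of the homomorphisms between members of $\Omega$;
\item the finitely generated representations of the family $(\mathfrak M_n)$ form a highest weight category, in the sense that the part cut out by each $\Omega$ is the module category of a quasi-hereditary algebra.
\end{itemize}
The first condition holds in all the examples of the third paragraph, and for all finite groups, rings, quasigroups and lattices. It is also the dividing line in the dichotomy theorem for constraint satisfaction~\cite{Bulatov,Zhuk}.

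Under these conditions we construct the simple, standard and costandard modules. For large $n$ we show that the $\C[A^n]$ are tilting modules, that the Ringel dual of $S_\Omega(n)$ is given by the category algebra of $\Omega$, and that
\[\gldim S_\Omega(n)\leq c+s.\]
Here $c$ and $s$ are the greatest lengths of chains of congruences and of subalgebras in members of $\Omega$ (Theorems~\ref{t:tilting} and~\ref{t:gldim}).

The key point is a linear Chinese remainder theorem: compatible signed measures on quotients of a finite Taylor algebra always lift to the algebra. For groups this follows from averaging over normal subgroups, but in general there is nothing to average over. We deduce it from the vanishing of certain derived functors, using an idea of Taylor~\cite{Taylor} about operations on homotopy groups; see~\cite{MO} for a recent use of that idea. Two related results should be mentioned. Barto and Mottet~\cite{BM} obtained polynomial bounds for the number of homomorphisms into a fixed Taylor algebra. The recent paper~\cite{IMP} uses cyclic terms to compute the rational polynomials of bounded degree that vanish on the solutions of a constraint problem with a Taylor polymorphism. Neither result is used here.

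Section~2 contains definitions and background. Section~3 proves the Chinese remainder theorem and Schur--Weyl duality. Section~4 constructs the quasi-hereditary structure and proves the main theorem. Section~5 treats tilting modules and global dimension, and then returns to $\mathfrak T_N$. Modules are left modules over $\C$. An \emph{algebra} in a variety is a non-empty algebra in the sense of universal algebra, for which see~\cite{HM}.

\section{The representation theory of a variety}

Throughout, $\V$ is a locally finite variety.

\subsection{Varieties and their monoids}
For $n\geq1$, let $F_n$ be the free algebra of $\V$ on $x_1,\ldots,x_n$. It is finite, and we call its elements $n$-ary \emph{terms}. The \emph{theory} of $\V$ is the category $\T$ whose objects are the positive integers and whose morphisms $n\to m$ form the set $\T(n,m)=F_n^m$, composed by substitution. Each $t\in\T(n,m)$ induces a \emph{term map} $A^n\to A^m$ for every $A\in\V$. Put $\mathfrak M_n=\T(n,n)$. Note that $n$ is a retract of $m$ in $\T$ whenever $n\leq m$.

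A term $t$ is \emph{idempotent} if $t(x,\ldots,x)=x$. An idempotent term $t$ is a \emph{Taylor term} if, for each position $i$, there is an identity $t(\ldots)=t(\ldots)$ of $\V$, with arguments in $\{x,y\}$, having $x$ in position $i$ on the left and $y$ in position $i$ on the right. We need two published results. The first is due to Taylor~\cite{Taylor}. The second is due to Mar\'oti and McKenzie~\cite{MM}, combined with~\cite[Chapter~9]{HM}.

\begin{theorem}\label{t:taylor}
Let $\V$ be a locally finite variety.
\begin{enumerate}
\item If $\V$ has no Taylor term, then one can assign to each idempotent $t\in F_n$, for all $n$, a variable $\xi(t)\in\{x_1,\ldots,x_n\}$ so that $\xi$ commutes with substitutions of variables for variables.
\item If $\V$ has a Taylor term, then it has an idempotent term $w$, of some arity $r\geq2$, such that
\[w(y,x,\ldots,x)=w(x,y,\ldots,x)=\cdots=w(x,\ldots,x,y).\]
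\end{enumerate}
\end{theorem}

\subsection{Modules and Schur algebras}
A \emph{$\V$-module} is a functor $M$ from $\T$ to complex vector spaces. Each $M(n)$ is then a $\C\mathfrak M_n$-module. Unadorned $\Hom$ and $\Ext$ of modules refer to the category of all $\V$-modules.

A finite algebra $A\in\V$ has a permutation module $P_A$, given by
\[P_A(n)=\C[A^n]=\C[A]^{\otimes n}.\]
It is functorial in $A$. By Yoneda's lemma $\Hom(P_{F_n},M)=M(n)$, so $P_{F_n}$ is projective. A module is \emph{finitely generated} if it is a quotient of a finite direct sum of these projectives.

Let $\Con A$ be the congruence lattice of $A$, with least element $0$. For $\pi\in\Con A$, let $I_\pi$ be the kernel of $P_A\to P_{A/\pi}$. Put
\[\Delta_A=\bigcap_{\pi\neq0}I_\pi,\qquad \nabla_A=P_A\Big/\sum_{B\subsetneq A}P_B,\]
where $B$ runs over the proper subalgebras and an empty intersection is $P_A$. Thus $\nabla_A(n)$ has as a basis the $n$-tuples that generate $A$. For semilattices, the modules $P_A$ and $\nabla_A$ occur in~\cite{BT2}.

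The group $G_A=\Aut A$ acts on all three modules. A \emph{weight} is a pair $\lambda=(A,V)$, taken up to isomorphism, with $V$ a simple $\C G_A$-module. Define
\begin{gather*}
X(\lambda)=\Hom_{G_A}(V,P_A),\\
\Delta(\lambda)=\Hom_{G_A}(V,\Delta_A),\qquad \nabla(\lambda)=\Hom_{G_A}(V,\nabla_A).
\end{gather*}
Let $\gamma\colon\Delta(\lambda)\to\nabla(\lambda)$ be the composite through $X(\lambda)$, and let $L(\lambda)$ be its image.

Write $B\preceq A$ if $B$ is isomorphic to a quotient of a subalgebra of $A$. This partially orders the isomorphism classes of finite algebras. We order weights by putting $(B,W)<(A,V)$ if $B\prec A$. A finite set $\Omega$ of isomorphism classes is \emph{saturated} if it is closed downwards, and we identify it with a set of representatives. The \emph{category algebra}
\[\C\Omega=\bigoplus_{A,B\in\Omega}\C[\Hom(A,B)]\]
acts on $T_\Omega=\bigoplus_{A\in\Omega}P_A$ by module endomorphisms.

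The \emph{Schur algebra} $S_\Omega(n)$ is the image of $\C\mathfrak M_n$ in $\End_\C(T_\Omega(n))$. Let $\M_\Omega$ be the category of finitely generated modules that are killed by every element of every $\C[\T(n,m)]$ that kills $T_\Omega$. Each finitely generated module lies in $\M_\Omega$ for some $\Omega$, since $\Omega$ can be chosen to contain any given free algebras.

\subsection{Quasi-hereditary algebras}\label{s:qh}
The following facts are from~\cite{CPS,Ringel}; see also the appendix of~\cite{Donkin}.

Let $S$ be a finite dimensional $\C$-algebra and $e$ an idempotent. The ideal $J=SeS$ is a \emph{heredity ideal} if $eSe$ is semisimple and $J$ is a projective module. The algebra $S$ is \emph{quasi-hereditary} if it is zero or has a heredity ideal with quasi-hereditary quotient. Suppose that $e$ is a sum of orthogonal, pairwise inequivalent, primitive idempotents $e_\lambda$. Then the \emph{standard} modules are the $Se_\lambda$ together with those of $S/J$. The \emph{costandard} modules are the $(e_\lambda S)^*$ together with those of $S/J$.

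The image of a non-zero map from a standard module to the costandard module with the same label is simple, and each simple module arises in this way from exactly one label. The labels may be given any partial order in which the remaining composition factors of these two modules have smaller labels.

A quasi-hereditary algebra has finite global dimension. Its projective modules have standard filtrations and its injective modules have costandard filtrations. All higher $\Ext$-groups from a standard to a costandard module vanish.

A \emph{tilting module} is a module with filtrations of both kinds. The indecomposable tilting modules $T(\lambda)$ are indexed by the labels, $\lambda$ being the greatest label of a composition factor. Call a tilting module $T$ \emph{full} if every $T(\lambda)$ is a summand. Then $T$ generates the bounded derived category as a thick subcategory, and $\End_S(T)^{\mathrm{op}}$ is Morita equivalent to the \emph{Ringel dual} of $S$.

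\subsection{Homological aspects}\label{s:resolution}
Let $A\in\V$ be finite. Let $Y_0$ be the free algebra on the set $A$, and let $Y_{q+1}$ be the free algebra on the set $Y_q$. These finite algebras form the \emph{standard simplicial resolution} $Y\to A$; see~\cite[Section~8.6]{Weibel}. The underlying augmented simplicial set has an extra degeneracy, and hence so does its $n$-th power. Therefore the complex $P_{Y_\bullet}$ is a projective resolution of $P_A$, and $A$ is the coequalizer of $Y_1\rightrightarrows Y_0$.

The next lemma is known (cf.~\cite{Bousfield}). We include a proof.

\begin{lemma}\label{l:cosimplicial}
Let $E^\bullet$ be a cosimplicial set and let $E=\{t\in E^0\mid d^0t=d^1t\}$. The cohomology of $\C[E^\bullet]$ is $\C[E]$ in degree zero and vanishes in other degrees.
\end{lemma}
\begin{proof}
Call $j\in\{0,\ldots,q\}$ \emph{essential} for $t\in E^q$ if $d^jt\neq d^{j+1}t$. The cofaces are injective, and $d^jd^l=d^{l+1}d^j$ for $j\leq l$. It follows that the essential indices of $d^lt$ are obtained from those of $t$ by adding $1$ to each index that is at least $l$. So $\C[E^\bullet]$ is the direct sum of two subcomplexes, spanned by the elements without, and with, an essential index. Observe also that if $j<q$ is inessential for $t$, then
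\[t=s^{j+1}d^{j+1}t=s^{j+1}d^jt=d^js^jt.\]

Hence the elements without an essential index are the $(d^0)^qt$ with $t\in E$, and all cofaces agree on them. The first subcomplex thus has the asserted cohomology.

For the second subcomplex, let $i$ be the least essential index of $t$. Put $ht=(-1)^{i-1}s^{i-1}t$, reading $s^{-1}$ as zero. By the observation above, $h$ preserves this subcomplex. With $d=\sum_j(-1)^jd^j$, the cosimplicial identities give
\[hdt=\sum_{j\leq i}(-1)^{i+j}s^id^jt+\sum_{j>i}(-1)^{i+j-1}s^{i-1}d^jt=t-dht.\]
So the second subcomplex is contractible.
\end{proof}

\begin{proposition}\label{p:ext.perm}
For finite $A,B\in\V$, one has $\Hom(P_A,P_B)=\C[\Hom(A,B)]$ and $\Ext^i(P_A,P_B)=0$ for $i>0$.
\end{proposition}
\begin{proof}
By Yoneda's lemma, $\Hom(P_{Y_\bullet},P_B)=\C[\Hom(Y_\bullet,B)]$. The equalizer of the first two cofaces is $\Hom(A,B)$. Apply Lemma~\ref{l:cosimplicial}.
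\end{proof}

\section{Schur--Weyl duality}

In this section $\V$ has a Taylor term.

\subsection{Simplicial Taylor algebras}
The following lemma is the only place where the Taylor term is used directly.

\begin{lemma}\label{l:acyclic}
If $Y$ is a simplicial algebra in $\V$, then $H_q(Y;\C)=0$ for all $q>0$.
\end{lemma}
\begin{proof}
Let $C$ be a connected component of $Y$. An idempotent $m$-ary term $t$ maps the connected simplicial set $C^m$ into a single component. This component is $C$, as one sees on the diagonal.

Suppose that $q>0$ is least with $H=H_q(C;\C)\neq0$. By the K\"unneth formula, the projections identify $H_q(C^m)$ with $H^m$. So $t$ induces a linear map $t_*\colon H^m\to H$. The assignment $t\mapsto t_*$ sends variables to projections and respects substitution.

Take $w$ as in Theorem~\ref{t:taylor}(2), and write $w_*(h_1,\ldots,h_r)=\sum w_ih_i$ with $w_i\in\End_\C H$. Idempotence gives $\sum w_i=1$. The other identities, evaluated at $x=0$, give $w_1=\cdots=w_r$. Hence $w_i=1/r$.

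Define idempotent binary terms by $u_0=y$ and $u_{j+1}=w(x,\ldots,x,u_j)$. Then $(u_j)_*(0,h)=r^{-j}h$. The $u_j$ are therefore pairwise distinct, which is impossible because $F_2$ is finite.
\end{proof}

\subsection{A linear Chinese remainder theorem}
Congruence lattices of Taylor algebras need not be distributive, or even modular. Nevertheless, the modules $I_\pi$ obey a distributive law.

\begin{proposition}\label{p:distributive}
Let $Z\in\V$ be finite and let $\pi,\pi_1,\ldots,\pi_m\in\Con Z$. Then, in $P_Z$,
\begin{equation}\label{eq:dist}
\Bigl(\,\bigcap_{j=1}^m I_{\pi_j}\Bigr)+I_\pi=\bigcap_{j=1}^m I_{\pi_j\vee\pi}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\mathcal W$ be the variety of algebras $B\in\V$ equipped with a homomorphism $Z\to B$, the elements of $Z$ being adjoined as constants. It is locally finite. Both $P=P_Z$ and the $I_\rho$, for $\rho\in\Con Z$, are $\mathcal W$-modules. We work with $\mathcal W$-modules throughout the proof.

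Let $\mathcal W_\pi$ be the subvariety in which $\pi$-related constants are equal, and let $B_\pi$ be the largest quotient of $B$ lying in $\mathcal W_\pi$. The theory of $\mathcal W_\pi$ is a quotient of that of $\mathcal W$. Let $\mathfrak a_\pi$ be the kernel of the linearization of this quotient functor, and define a right exact functor by
\[R_\pi(M)=M/\mathfrak a_\pi M.\]
For finite $B\in\mathcal W$ there is a natural map $R_\pi(P_B)\to P_{B_\pi}$. By the definition of $\mathfrak a_\pi$, it is an isomorphism when $B$ is free.

Let $Y\to B$ be the standard resolution in $\mathcal W$. The left derived functors of $R_\pi$ are then given by
\[L_iR_\pi(P_B)(n)=H_i\bigl((Y_\pi)^n;\C\bigr).\]
Since $(Y_\pi)^n$ is a simplicial algebra in $\V$, this vanishes for $i>0$ by Lemma~\ref{l:acyclic}. The functor $B\mapsto B_\pi$ is a left adjoint, so it preserves coequalizers. Reflexive coequalizers in a variety are computed on underlying sets. Hence the set of components of $Y_\pi$ is $B_\pi$, and $R_\pi(P_B)=P_{B_\pi}$ for every finite $B$.

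Now $(Z/\rho)_\pi=Z/(\rho\vee\pi)$. Taking $\rho=0$ gives $\mathfrak a_\pi P=I_\pi$, whence
\begin{equation}\label{eq:R}
R_\pi(P/K)=P/(K+I_\pi)
\end{equation}
for every submodule $K$ of $P$. Taking $K=I_\rho$ gives $I_\rho+I_\pi=I_{\rho\vee\pi}$.

Put $K=\bigcap_{j\leq m}I_{\pi_j}$. We prove by induction on $m$, for all choices of the congruences, that \eqref{eq:dist} holds and that $L_iR_\pi(P/K)=0$ for $i>0$. The case $m=0$ is trivial, and the case $m=1$ has just been treated.

For $m>1$, put $K'=\bigcap_{j<m}I_{\pi_j}$ and consider the exact sequence
\[0\to P/K\to P/K'\oplus P/I_{\pi_m}\to P/(K'+I_{\pi_m})\to0.\]
By induction, $K'+I_{\pi_m}=\bigcap_{j<m}I_{\pi_j\vee\pi_m}$. So, again by induction, the higher derived functors of $R_\pi$ vanish on the middle and right-hand terms. The long exact sequence shows that they vanish on $P/K$, and that the sequence stays exact after applying $R_\pi$. By \eqref{eq:R}, the map
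\[P/(K+I_\pi)\to P/(K'+I_\pi)\oplus P/(I_{\pi_m}+I_\pi)\]
is therefore injective. This says that $K+I_\pi=(K'+I_\pi)\cap(I_{\pi_m}+I_\pi)$, and \eqref{eq:dist} follows by induction.
\end{proof}

For an upper set $U\subseteq\Con Z$, let $P_U\subseteq\prod_{\pi\in U}P_{Z/\pi}$ be the module of \emph{compatible families}. These are the families $(v_\pi)$ in which $v_\pi$ maps to $v_\rho$ whenever $\pi\leq\rho$.

\begin{theorem}\label{t:crt}
Let $Z$ be a finite algebra with a Taylor term.
\begin{enumerate}
\item The map $P_Z\to P_U$ is surjective for every upper set $U\subseteq\Con Z$.
\item The module $P_Z$ has a filtration whose quotients are the $\Delta_{Z/\pi}$, one for each $\pi\in\Con Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
The kernel of the map in (1) is $K_U=\bigcap_{\rho\in U}I_\rho$. Let $\pi$ be minimal in $U$ and put $U'=U\setminus\{\pi\}$. The kernel of $P_U\to P_{U'}$ is $\Delta_{Z/\pi}$, placed in the coordinate $\pi$.

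As $\rho$ runs over $U'$, the join $\rho\vee\pi$ runs over exactly the congruences strictly above $\pi$. Proposition~\ref{p:distributive} thus gives
\[K_{U'}+I_\pi=\bigcap_{\rho>\pi}I_\rho.\]
So $K_{U'}$ maps onto the kernel of $P_U\to P_{U'}$, and $K_{U'}/K_U\cong\Delta_{Z/\pi}$. The first of these facts proves (1) by induction on $|U|$. The second proves (2), on removing minimal elements from $\Con Z$ one at a time.
\end{proof}

We record a consequence for universal algebra. A congruence $\pi$ is \emph{meet irreducible} if it has a unique upper cover $\pi^+$.

\begin{corollary}\label{c:congruences}
If $Z$ is an $N$-element algebra with a Taylor term, then
\[\sum_{\pi\ \text{meet irreducible}}\bigl(|Z/\pi|-|Z/\pi^+|\bigr)\leq N-1.\]
In particular, $Z$ has at most $N-1$ meet irreducible congruences and at most $2^{N-1}$ congruences.
\end{corollary}
\begin{proof}
By Theorem~\ref{t:crt}(2), $N=\sum_\pi\dim\Delta_{Z/\pi}(1)$. The largest congruence contributes $1$. A meet irreducible $\pi$ contributes $|Z/\pi|-|Z/\pi^+|\geq1$. Finally, every congruence is the meet of a set of meet irreducible ones.
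\end{proof}

The $N$-element chain, viewed as a lattice, attains all three bounds.

\subsection{The centralizer of the homomorphisms}
Let $\Omega$ be saturated. An element of $\End_{\C\Omega}(T_\Omega(n))$ is a family of linear maps $\theta_A\colon\C[A^n]\to\C[A^n]$, for $A\in\Omega$, that commutes with all homomorphisms. Every element of $S_\Omega(n)$ is such a family.

\begin{theorem}\label{t:schur.weyl}
If $\V$ has a Taylor term, then $S_\Omega(n)=\End_{\C\Omega}(T_\Omega(n))$ for every saturated $\Omega$ and every $n\geq1$.
\end{theorem}
\begin{proof}
Let $\theta$ be a family as above. It extends uniquely to isomorphic copies of the members of $\Omega$. The set $U=\{\pi\in\Con F_n\mid F_n/\pi\in\Omega\}$ is an upper set. Let $x_\pi$ be the image of $(x_1,\ldots,x_n)$ in $(F_n/\pi)^n$.

The elements $\theta_{F_n/\pi}(x_\pi)$ form a compatible family. By Theorem~\ref{t:crt}(1), they are the images of a single $\alpha\in P_{F_n}(n)=\C\mathfrak M_n$. In other words, $\alpha x_\pi=\theta_{F_n/\pi}(x_\pi)$ for all $\pi\in U$.

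Let $A\in\Omega$ and $a\in A^n$. Since $\Omega$ is closed under subalgebras, $a$ is the image of $x_\pi$ under an embedding $F_n/\pi\to A$ with $\pi\in U$. Both $\alpha$ and $\theta$ commute with this embedding, and so $\alpha a=\theta_A(a)$.
\end{proof}

\section{The highest weight structure}

We now let $\V$ be any locally finite variety. For saturated $\Omega$, put $n_\Omega=\max_{A\in\Omega}|A|^2$.

\subsection{A heredity chain}

\begin{lemma}\label{l:nonzero}
If $\lambda=(A,V)$ and $n\geq|A|^2$, then $L(\lambda)(n)\neq0$.
\end{lemma}
\begin{proof}
Because $|A|^2$ is a retract of $n$, we may assume that $n=|A|^2$. Consider
\[v=\bigotimes_{a\in A}[a]\ \otimes\bigotimes_{\substack{(a,b)\in A^2\\ a\neq b}}([a]-[b])\in\C[A]^{\otimes n},\]
with the factors in any fixed order. Every non-injective homomorphism out of $A$ kills $v$, so $v\in\Delta_A(n)$. Every tuple in the support of $v$ generates $A$. The translates $gv$, for $g\in G_A$, have disjoint supports, as the first $|A|$ coordinates show. Hence the image of $\Delta_A(n)$ in $\nabla_A(n)$ contains the regular representation of $G_A$.
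\end{proof}

In the next proof, $\gamma$ plays the part of the sandwich matrix in a Munn algebra.

\begin{proposition}\label{p:qh}
Assume that $S_\Omega(n)=\End_{\C\Omega}(T_\Omega(n))$ for all saturated $\Omega$ and all $n$. Let $\Omega$ be saturated and $n\geq n_\Omega$.
\begin{enumerate}
\item The algebra $S_\Omega(n)$ is quasi-hereditary with respect to the poset of weights $\lambda=(A,V)$ with $A\in\Omega$. Its standard, costandard and simple modules are the $\Delta(\lambda)(n)$, $\nabla(\lambda)(n)$ and $L(\lambda)(n)$.
\item The functor $M\mapsto M(n)$ is an equivalence from $\M_\Omega$ to the category of finite dimensional $S_\Omega(n)$-modules.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), use induction on $|\Omega|$, starting with the zero algebra for the empty set. Let $A$ be maximal in $\Omega$, and put $\Omega'=\Omega\setminus\{A\}$ and $S=S_\Omega(n)$. Let $J$ be the kernel of the surjection $S\to S_{\Omega'}(n)$.

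Let $\theta\in J$. Since $\theta$ vanishes at all proper subalgebras and proper quotients of $A$, the map $\theta_A$ factors as
\[P_A(n)\twoheadrightarrow\nabla_A(n)\xrightarrow{\ \varphi\ }\Delta_A(n)\hookrightarrow P_A(n),\]
where $\varphi$ is $G_A$-equivariant.

Conversely, given an equivariant $\varphi$, define $\theta_A$ by this composite and put $\theta_B=0$ for $B\in\Omega'$. Since $A$ is maximal, a homomorphism in $\Omega$ with target $A$ is either an automorphism or not surjective. Likewise, one with source $A$ is either an automorphism or not injective. So $\theta$ commutes with all homomorphisms, and by hypothesis it belongs to $J$.

We have shown that, as $S$-bimodules,
\[J\cong\Hom_{G_A}(\nabla_A(n),\Delta_A(n))\cong\bigoplus_{\lambda=(A,V)}\Delta(\lambda)(n)\otimes\nabla(\lambda)(n)^*.\]
Distinct summands annihilate each other. Within a summand the product is
\[(\delta\otimes\eta)(\delta'\otimes\eta')=\eta(\gamma\delta')\,\delta\otimes\eta'.\]
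By Lemma~\ref{l:nonzero} we can choose $e_\lambda=\delta_\lambda\otimes\eta_\lambda$ with $\eta_\lambda(\gamma\delta_\lambda)=1$. The $e_\lambda$ are orthogonal idempotents, and
\[Se_\lambda=Je_\lambda\cong\Delta(\lambda)(n),\qquad e_\lambda S=e_\lambda J\cong\nabla(\lambda)(n)^*.\]
With $e=\sum e_\lambda$, we have $J=SeS$ and $eSe=\bigoplus\C e_\lambda$. Moreover, $J$ is a direct sum of copies of the $Se_\lambda$. Thus $J$ is a heredity ideal.

By induction, $S$ is quasi-hereditary with the stated standard and costandard modules, and its simple modules are the images of the maps $\gamma$. To obtain the order, let $B\in\Omega$ and apply what has been proved to $\{C\mid C\preceq B\}$. This shows that, for $\mu=(B,W)$, the remaining composition factors of $\Delta(\mu)(n)$ and $\nabla(\mu)(n)$ have weights less than $\mu$.

For (2), let $\mathcal S$ be the quotient of the linearization of $\T$ by the annihilator of $T_\Omega$. Then $\M_\Omega$ is the category of finitely generated $\mathcal S$-modules, and $\mathcal S(m,m)=S_\Omega(m)$. By Morita theory, it suffices to show that the identity of each object $m$ is a sum of morphisms factoring through $n$.

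This is clear if $m\leq n$. If $m>n$, let $\varepsilon\in\mathfrak M_m$ be an idempotent that splits through $n$. Then $\varepsilon L(\lambda)(m)\cong L(\lambda)(n)\neq0$ for each weight $\lambda$ of $\Omega$. By (1), $\varepsilon$ kills no simple $S_\Omega(m)$-module, and so it generates the unit ideal.
\end{proof}

\subsection{Varieties without a Taylor term}

\begin{proposition}\label{p:no.taylor}
If $\V$ has no Taylor term, then $P_{F_2}$ has an infinite strictly descending chain of cyclic submodules.
\end{proposition}
\begin{proof}
Let $x,y$ be the generators of $F_2$. For $m\geq1$, let $K_m$ be the submodule generated by
\[v_m=[x]\otimes[y]\otimes([y]-[x])^{\otimes m}\in P_{F_2}(m+2).\]
Appending a copy of a coordinate is a term map. The element $v_{m+1}$ is the result of appending the second coordinate to $v_m$, minus the result of appending the first. So $K_{m+1}\subseteq K_m$.

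Take $\xi$ as in Theorem~\ref{t:taylor}(1). For $u\in F_2$, put $\phi(u)=1$ if $u$ is idempotent and $\xi(u)=y$, and put $\phi(u)=0$ otherwise. The functional $\phi^{\otimes m}$ takes the value $1$ on $([y]-[x])^{\otimes m}\in K_m(m)$.

On the other hand, $K_{m+1}(m)$ is spanned by the elements $tv_{m+1}$ with $t=(t_1,\ldots,t_m)\in\T(m+3,m)$. We have
\[\phi^{\otimes m}(tv_{m+1})=\sum_{z\in\{x,y\}^{m+1}}(-1)^{|\{j\mid z_j=x\}|}\prod_{i=1}^m\phi(t_i(x,y,z)).\]
If $t_i$ is not idempotent, then the $i$-th factor is zero. Otherwise it depends only on the value substituted for $\xi(t_i)$. The product therefore depends on at most $m$ of the $m+1$ coordinates of $z$, and the sum vanishes. Hence $K_{m+1}\neq K_m$.
\end{proof}

The main theorem now follows.

\begin{theorem}\label{t:main}
For a locally finite variety $\V$, the following are equivalent.
\begin{enumerate}
\item $\V$ has a Taylor term.
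\item For every saturated $\Omega$ and every $n\geq1$, the homomorphism
\[\C\mathfrak M_n\to\End_{\C\Omega}\Bigl(\,\bigoplus_{A\in\Omega}\C[A^n]\Bigr)\]
is surjective.
\item For every saturated $\Omega$, the category $\M_\Omega$ is equivalent to the category of finite dimensional modules over a quasi-hereditary algebra.
\end{enumerate}
When these hold, the algebra in \textup{(3)} can be taken to be $S_\Omega(n)$ for any $n\geq n_\Omega$. The standard, costandard and simple objects of $\M_\Omega$ are the $\Delta(A,V)$, $\nabla(A,V)$ and $L(A,V)$ with $A\in\Omega$.
\end{theorem}
\begin{proof}
Theorem~\ref{t:schur.weyl} shows that (1) implies (2). Proposition~\ref{p:qh} shows that (2) implies (3) and the final assertions. If (3) holds, choose $\Omega$ containing $F_2$. Then $P_{F_2}$ has finite length in $\M_\Omega$, and Proposition~\ref{p:no.taylor} yields (1).
\end{proof}

\section{Tilting modules and the global dimension}

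In this section $\V$ has a Taylor term and $\Omega$ is a non-empty saturated set.

\subsection{Tilting modules and the Ringel dual}

\begin{theorem}\label{t:tilting}
Let $n\geq n_\Omega$.
\begin{enumerate}
\item The module $T_\Omega=\bigoplus_{A\in\Omega}P_A$ is a full tilting module in $\M_\Omega$.
\item One has $\End_{S_\Omega(n)}(T_\Omega(n))=\C\Omega$. Hence the Ringel dual of $S_\Omega(n)$ is Morita equivalent to $\C\Omega^{\mathrm{op}}$.
\item For all $M,M'\in\M_\Omega$ and $i\geq0$, one has $\Ext^i_{\M_\Omega}(M,M')\cong\Ext^i(M,M')$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each $\Delta_B$ is a direct sum of standard modules, so $P_A$ has a standard filtration by Theorem~\ref{t:crt}(2). List the subalgebras $B_1,B_2,\ldots$ of $A$ in order of non-decreasing size. The partial sums $P_{B_1}+\cdots+P_{B_j}$ filter $P_A$ with quotients $\nabla_{B_j}$. So $P_A$ also has a costandard filtration.

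For $\lambda=(A,V)$, the summand $X(\lambda)$ of $P_A$ is thus a tilting module. It has $L(\lambda)$ as a composition factor. All of its composition factors have weights $(B,W)$ with $B\preceq A$, so none has weight greater than $\lambda$. Hence $T(\lambda)$ is a summand of $X(\lambda)$. This proves (1).

Part (2) follows from Propositions~\ref{p:ext.perm} and~\ref{p:qh}(2).

For (3), consider the functor from $D^b(\M_\Omega)$ to the derived category of all $\V$-modules. By (1) and Proposition~\ref{p:ext.perm}, the module $T_\Omega$ has no higher self-extensions in either category, and its endomorphisms are the same in both. Since $T_\Omega$ generates $D^b(\M_\Omega)$ as a thick subcategory, the functor is fully faithful.
\end{proof}

As $P_A\otimes P_B=P_{A\times B}$, a pointwise tensor product of tilting modules is again a tilting module, for a larger $\Omega$.

\subsection{A bound on the global dimension}
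Let $c(A)$ and $s(A)$ be the greatest numbers of strict inclusions in a chain of congruences and in a chain of subalgebras of $A$, respectively. Let $c$ and $s$ be their maxima over $A\in\Omega$.

\begin{theorem}\label{t:gldim}
If $n\geq n_\Omega$, then $\gldim S_\Omega(n)\leq c+s$. Consequently, $\Ext^i(M,M')=0$ for all $M,M'\in\M_\Omega$ and $i>c+s$.
\end{theorem}
\begin{proof}
We work in $\M_\Omega$. First we claim that $\Ext^i(\Delta(\mu),\Delta_A)=0$ for all weights $\mu$ and all $i>c(A)$. By the proof of Theorem~\ref{t:crt}, the module $P_A/\Delta_A$ is filtered by the $\Delta_{A/\pi}$ with $\pi\neq0$, and $c(A/\pi)<c(A)$ for these $\pi$. Since $\Ext^i(\Delta(\mu),P_A)=0$ for $i>0$, the claim follows from the long exact sequence by induction on $c(A)$.

Projective modules have standard filtrations, so $\Ext^i(\Delta(\mu),Q)=0$ for $Q$ projective and $i>c$. As $\pd\Delta(\mu)$ is finite, it is at most $c$. Therefore $\pd P_A\leq c$.

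The kernel of $P_A\to\nabla_A$ is filtered by the $\nabla_B$ with $B$ a proper subalgebra of $A$. Induction on $s(A)$ now gives $\pd\nabla_A\leq c+s(A)$. Hence every injective module has projective dimension at most $c+s$. A finite global dimension is attained on an injective module, which proves the bound. The last assertion follows from Theorem~\ref{t:tilting}(3).
\end{proof}

The Schur algebras control the representations of the monoids themselves.

\begin{corollary}\label{c:monoids}
Let $\V$ be a locally finite variety with a Taylor term.
\begin{enumerate}
\item For every $n\geq1$, the non-zero modules $L(\lambda)(n)$ form a complete set of pairwise non-isomorphic simple $\C\mathfrak M_n$-modules.
\item Let $M,M'\in\M_\Omega$ and $i\geq0$. For all sufficiently large $n$,
\[\Ext^i_{\C\mathfrak M_n}(M(n),M'(n))\cong\Ext^i_{S_\Omega(n)}(M(n),M'(n)),\]
and this space vanishes if $i>c+s$.
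\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take any saturated $\Omega'$ containing $F_n$, and take $m\geq\max(n,n_{\Omega'})$. The module $P_{F_n}(n)$ is the regular module of $\C\mathfrak M_n$. So
\[\C\mathfrak M_n=S_{\Omega'}(n)\cong\varepsilon S_{\Omega'}(m)\varepsilon\]
for an idempotent $\varepsilon$ splitting through $n$. The simple modules of this corner algebra are the non-zero $\varepsilon L(\lambda)(m)\cong L(\lambda)(n)$, without repetition. As $\Omega'$ may be arbitrarily large, (1) follows.

By Theorem~\ref{t:main}, finitely generated modules have finite length. So $M$ has a resolution by finite direct sums of modules $P_{F_m}$. If $n\geq m$, then $P_{F_m}(n)$ is a projective $\C\mathfrak M_n$-module, and $\Hom_{\C\mathfrak M_n}(P_{F_m}(n),M'(n))=M'(m)$. Hence the left-hand side in (2) equals $\Ext^i(M,M')$ once $n$ is at least every $m$ occurring in the first $i+2$ terms of the resolution. Now apply Theorems~\ref{t:tilting}(3) and~\ref{t:gldim}.
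\end{proof}

\subsection{The full transformation monoid}
Let $\V$ be the variety of Boolean algebras and put $N=2^n$, so that $\mathfrak M_n=\mathfrak T_N$. Let $A_j=\{0,1\}^j$, whose automorphism group is $\mathfrak S_j$. Write $\Aug$ for the augmentation submodule of $\C^N$. Then
\[P_{A_j}(n)=(\C^N)^{\otimes j},\qquad\Delta_{A_j}(n)=\Aug^{\otimes j},\]
and $\nabla_{A_j}(n)$ is the left Sch\"utzenberger representation of rank $j$, for $1\leq j\leq N$. Our order is opposite to Putcha's, and his standard modules appear here as costandard ones. The exact sequence
\[0\to\Lambda^j(\Aug)\to\Lambda^j(\C^N)\to\Lambda^{j-1}(\Aug)\to0,\]
on which~\cite{Steinberg} is based, is the standard filtration of the tilting module $X(A_j,\mathrm{sgn})$.

Take $\Omega=\{A_0,\ldots,A_r\}$ with $r\geq1$, and let $n$ be large. By~\cite{Putcha1}, the simple $S_\Omega(n)$-modules are the $\Lambda^j(\Aug)$ with $0\leq j\leq r$, together with the $\nabla(A_j,V)(n)$ with $j\leq r$ and $V\neq\mathrm{sgn}$. By~\cite[Section~3.2]{Steinberg}, the $\Ext$-groups over $\C\mathfrak T_N$ out of a module of the second kind vanish in degrees $j$ and above. By the same reference, the only simple module $L$ with $\Ext^i(\Lambda^j(\Aug),L)\neq0$ is $\Lambda^{i+j}(\Aug)$, for $i+j<N$. Corollary~\ref{c:monoids} therefore gives $\gldim S_\Omega(n)=r$, whereas $c+s=2r-1$.

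So the bound in Theorem~\ref{t:gldim} has the right order of magnitude in this example, but it is not always attained. We leave open the exact global dimension and the decomposition numbers for a general saturated set.

\end{document}
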